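\documentclass[11pt, letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Str}{\{0,1\}^*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KC}{\mathrm{C}}
\newcommand{\PP}{\mathrm{P}}

\title{A short proof of the limit on the computational power\\ of $\KC$-random strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Milovanov proved that, for a suitable universal decompressor $U$, an oracle for the plain Kolmogorov complexity $\KC_U$ is not enough to decide the Halting Problem in polynomial time. We give a short and elementary proof of this theorem. It combines a finite game of Muchnik with one inequality about products. The only facts about complexity that it needs are that there are $2^k$ descriptions of length $k$ and that $\KC_U(x)\le |x|+O(1)$.
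\end{abstract}

\tableofcontents

\section{Introduction}

The plain Kolmogorov complexity $\KC_U(x)$ is the length of a shortest description from which a universal decompressor $U$ recovers the string $x$ (see Section~\ref{sec:def}). Strings with no description shorter than themselves are called random. What can an efficient algorithm do if it is told which strings are random?

Whatever $U$ is, such an algorithm can decide every language in PSPACE~\cite{abkmr}. Limitations have been harder to find. They were first obtained for prefix complexity~\cite{mp,afg,cdelm}, and Allender asked whether, for plain complexity, some choice of $U$ puts the Halting Problem $H$ out of reach of polynomial time. Milovanov recently showed that it does, even if the algorithm may use the oracle
\[ F_{\KC_U}=\{\langle x,k\rangle : \KC_U(x)\le k\}. \]

\begin{theorem}[Milovanov~\cite{m26}]
\label{main}
For some universal decompressor $U$ we have $H\notin\PP^{F_{\KC_U}}$.
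\end{theorem}

One query to $F_{\KC_U}$ tells whether a string is random, so the answer to Allender's question follows.

\begin{corollary}
For the same $U$, the set $R_{\KC_U}=\{x:\KC_U(x)\ge|x|\}$ satisfies $H\notin\PP^{R_{\KC_U}}$.
\end{corollary}

This paper gives a new proof of Theorem~\ref{main}. As in~\cite{m26}, we use a game in which two players buy short descriptions. Most of the work in~\cite{m26} goes into finding suitable prices. It involves tail bounds for the enumeration of simple strings, counting of extensions, the Coding Theorem, the chain rule for prefix complexity and a fixed-point argument. We replace all of this with one rule: keep a reserve of descriptions of each length, and charge the reciprocal of the reserve. The product of the reserves then shows that the game is restarted only a few times.

\subsection*{Related works}

The closest work is~\cite{m26}. From it we take the division of $U$ into a simulating part and a diagonalizing part, the zones given by a tower of exponents, and the plan of playing a priced game in each zone. None of its lemmas is used.

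The underlying method is due to Muchnik, who used it to show that prefix complexity need not be truth-table complete; see~\cite[Theorem~2.7]{mp} and the exposition~\cite{afgexp}. It consists in giving two players equal budgets, siding with the winner, and starting again if the opponent overspends. It was developed further in~\cite{afg,cdelm}. Multiplicative potentials are a standard tool for online algorithms~\cite{ahk}, and prices inversely proportional to reserves appear, together with the product of the reserves, in constant product markets~\cite{uniswap}. Our contribution is the observation that such prices make Muchnik's method work for plain complexity.

Theorem~\ref{main} does not hold for every universal $U$, by~\cite{m25}. It also does not extend to all computable time bounds at once, since Kummer~\cite{kum} proved that $R_{\KC_U}$ is always truth-table complete.

\subsection*{Roadmap}

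Section~\ref{sec:overview} describes the decompressor and the game, and states the inequality that serves as our Key Lemma. Section~\ref{sec:def} lists the standard definitions. Section~\ref{sec:constr} gives the construction and proves Theorem~\ref{main}. The Key Lemma is proved in Section~\ref{sec:key}.

\section{Framework of the Proof}
\label{sec:overview}

\subsection{From the Halting Problem to an Enumerable Set}
\label{subsec:reduction}

Every computably enumerable (c.e.) set $D$ reduces to $H$ in polynomial time: map $y$ to the program that enumerates $D$ and halts when $y$ appears. So it is enough to build a universal $U$ together with a c.e.\ set $D\notin\PP^{F_{\KC_U}}$.

\subsection{The Architecture of the Decompressor}

A \emph{request} is a pair $(x,k)\in\Str\times\N$, read as ``give $x$ a description of length $k$''. We call $k$ its \emph{size}. A set $E$ of requests defines the oracle
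\[ F(E)=\{\langle x,k\rangle : (x,i)\in E \text{ for some } i\le k\}. \]
Fix a universal decompressor $V$ and put
\[ S=\{(V(p),\,|p|+3) : V(p)\text{ is defined}\}. \]
This is an infinite c.e.\ set with at most $2^{k-3}$ requests of each size $k$.

\begin{lemma}
\label{lem:machine}
Let $G$ be a c.e.\ set of requests, all of size at least $3$, with at most $7\cdot2^{k-3}$ requests of each size $k$. Then $F(S\cup G)=F_{\KC_U}$ for some universal decompressor $U$.
\end{lemma}

\begin{proof}
Set $U(000p)=V(p)$, which makes $U$ universal. This leaves $7\cdot2^{k-3}$ strings of each length $k\ge3$. When a new request $(x,k)$ appears in $G$, let $U$ map the first unused one of length $k$ to $x$. Then $x$ has a $U$-description of length $k$ exactly when $(x,k)\in S\cup G$.
\end{proof}

We say that \textbf{Bob} enumerates $S$ and that \textbf{Alice}, whom we control, enumerates $G$.

\paragraph{Working Zones.}
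Let $n_1=2$ and $n_{l+1}=2^{n_l}$. \emph{Zone $l$} consists of the sizes $k$ with $n_l<k\le n_{l+1}$. Take a computable list $M_1,M_2,\dots$ in which every oracle machine occurs infinitely often. Alice uses the sizes in zone $l$ to defeat $M_l$.

The \emph{window} of zone $l$ is the finite set
\[ W_l=\{(x,k) : |x|\le n_{l+1},\ k\le n_{l+1}\}. \]
The \emph{board} of zone $l$ consists of the requests in $W_l$ of size greater than $n_l$.

\subsection{The Local Game}

Fix $l$ and write $n=n_l$. A game in zone $l$ is specified by an input string $y$, an initial position, and a positive integer $r_k$ for each size $k$ in the zone.

\paragraph{The Rules.}
A \emph{position} is a set $P\subseteq W_l$. Its \emph{verdict} is $1$ if $M_l$ with oracle $F(P)$ accepts $y$ within $2^{n-1}$ steps, and $0$ otherwise. There are two players, numbered $0$ and $1$.
\begin{itemize}
\item The turn belongs to the player whose number differs from the current verdict. In particular, a player may have several turns in a row.
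\item A move adds to $P$ one request from the board that is not yet in $P$. A request of size $k$ costs the mover $1/r_k$.
\item Each player may spend at most $1/2$ in total. A player who has the turn and no legal move loses.
\end{itemize}
Every move enlarges $P$, so the game tree is finite, and it can be computed from the parameters. By backward induction one of the players has a winning strategy, and we can compute both the player and the strategy.

Alice will take the role of that player, and will put $y$ into $D$ exactly if it is player $0$. As long as Bob respects the rules, she can then keep the verdict wrong about whether $y\in D$.

\subsection{The Key Lemma: Prices from Reserves}

\paragraph{The Obstacle.}
Bob is not bound by the rules. He may overspend, or make a request of size at most $n$. Alice must then open a new game on a new input, and what she spent in the old game is lost. She must neither run out of descriptions of any one length, nor open so many games that the inputs become long.

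\paragraph{The Resolution.}
Alice keeps a reserve for each size. Each of her requests takes $1$ from the reserve for its size, and each request of Bob adds $6$ to it. The numbers $r_k$ of a game are the reserves at the moment it is opened. She then spends at most half of any reserve in one game, so she never runs out. Moreover, whenever Bob overspends, the product of the reserves at least doubles, whichever sizes the two players have used.

\begin{lemma}[Key Lemma]
\label{lem:key}
For $k$ in a finite set, let $r_k>0$ and $a_k,b_k\ge0$, and put $r'_k=r_k-a_k+6b_k$. Suppose that $\sum_k a_k/r_k\le1/2$. Then:
\begin{enumerate}
\item $\prod_k r'_k\ge\frac12\prod_k r_k$;
\item if also $\sum_k b_k/r_k\ge1/2$, then $\prod_k r'_k\ge2\prod_k r_k$.
\end{enumerate}
\end{lemma}

\section{Definitions and Basic Properties}
\label{sec:def}

A \emph{decompressor} is a partial computable function $U$ from binary strings to binary strings, and $\KC_U(x)=\min\{|p|:U(p)=x\}$. It is \emph{universal} if $\KC_U(x)\le\KC_{U'}(x)+O(1)$ for each decompressor $U'$, with a constant that may depend on $U'$. Universal decompressors exist by the Kolmogorov--Solomonoff theorem; see~\cite{suv}. Taking $U'$ to be the identity gives $\KC_U(x)\le|x|+O(1)$ for every universal $U$.

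The set $H$ consists of the programs, in a standard programming language, that halt on the empty input. We assume that the encoding of a query $\langle x,k\rangle$ has length at least $|x|$. The number $k$ may be written in binary.

\section{Game-Based Construction of \texorpdfstring{$G$ and $D$}{G and D}}
\label{sec:constr}

\subsection{Definition of \texorpdfstring{$G$ and $D$}{G and D}}

Alice and Bob add requests to a common set $E$, and $G$ is the set of requests added by Alice. Initially $E$ and $D$ are empty. At any moment, let $A_k$ and $B_k$ be the numbers of requests of size $k$ added so far by Alice and by Bob. The \emph{reserve} for size $k\ge3$ is the integer
\[ \rho_k=2^{k-3}-A_k+6B_k. \]

\paragraph{Opening a Game.}
The $j$th game of zone $l$ has input $y=1^l\,0\,\mathrm{bin}(j)$, where $\mathrm{bin}(j)$ is $j$ in binary. Thus no two games share an input. Its initial position is the current $E\cap W_l$. Its numbers $r_k$ are the current reserves $\rho_k$, and they stay fixed throughout the game. Alice computes a winning strategy and takes the role of the player who has it; Bob gets the other role. If Alice is player $0$, she puts $y$ into $D$.

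\paragraph{Stage $s=1,2,\dots$}
Bob adds to $E$ the first request $(x,k)$ in the enumeration of $S$ that is not yet in $E$. Then the following two steps are performed for each zone $l=1,\dots,s$ in this order.
\begin{enumerate}
\item If $l=s$, open the first game of zone $l$. If $l<s$, update its current game as follows.
\begin{itemize}
\item If $k\le n_l$, declare the game \emph{interrupted} and open the next one.
\item If $(x,k)$ is on the board and its cost takes Bob's spending in this game above $1/2$, declare the game \emph{overspent} and open the next one.
\item If $(x,k)$ is on the board and Bob can afford it, record it as his move.
\item Otherwise $(x,k)\notin W_l$, and nothing is done.
\end{itemize}
\item While Alice has the turn in the current game of zone $l$, she makes the move given by her strategy and adds that request to $E$.
\end{enumerate}

\subsection{Correctness and Resource Accounting}

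\begin{lemma}
\label{lem:invariant}
The reserves are always positive, and every stage terminates. At the end of stage $s$, the current game of each zone $l\le s$ has been played by the rules, its position is $E\cap W_l$, and Bob has the turn.
\end{lemma}

\begin{proof}
Only Alice's moves in zone $l$ decrease the reserves of that zone, so these are positive when its first game is opened. In one game she spends at most $1/2$, and hence adds at most $r_k/2$ requests of size $k$. So $\rho_k\ge r_k/2>0$ up to and including the opening of the next game. In particular, the prices are always defined.

For the rest we use induction on $s$, and within a stage on $l$. We claim that after Step~1 for zone $l$ the play is legal and its position is $E\cap W_l$. This is clear if a game has just been opened. Otherwise $l<s$ and $k>n_l$. Then Bob's request lies outside the windows of all lower zones, where he still has the turn, so Alice has added nothing at this stage. His request is either outside $W_l$ or recorded as a move in zone $l$. That move is legal, since he had the turn. This proves the claim.

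In Step~2 Alice is never stuck, since she follows a winning strategy. The board is finite, so the step ends, and then Bob has the turn. The requests she adds later in the stage belong to higher zones and lie outside $W_l$.
\end{proof}

The construction is thus an algorithm, the sets $G$ and $D$ are c.e., and in the limit $E=S\cup G$. Since $\rho_k>0$ and $B_k\le2^{k-3}$, at every moment
\begin{equation}
\label{eq:bounds}
A_k\le7\cdot2^{k-3}\qquad\text{and}\qquad\rho_k\le7\cdot2^{k-3}.
\end{equation}

\begin{lemma}
\label{lem:count}
Fewer than $2^{n+2}$ games are opened in zone $l$, where $n=n_l$.
\end{lemma}

\begin{proof}
Suppose that a $j$th game is opened, after $u$ overspent games and $v$ interrupted ones. Each interruption is caused by a different request in $S$ of size at most $n$, so $v<2^{n-2}$.

Let $\Pi_i$ be the product of the numbers $r_k$ of the $i$th game. Apply the Key Lemma, taking $a_k$ and $b_k$ to be the numbers of requests of size $k$ added by Alice and by Bob between the openings of games $i$ and $i+1$. This period includes the request that ends game $i$. We get $\Pi_{i+1}\ge2\Pi_i$ if game $i$ was overspent, and $\Pi_{i+1}\ge\Pi_i/2$ if it was interrupted. Hence $\Pi_j\ge2^{u-v}\,\Pi_1$.

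On the other hand, $r_k\ge2^{k-3}$ in the first game, and $r_k\le7\cdot2^{k-3}$ in the $j$th by~\eqref{eq:bounds}. The zone has at most $2^n$ sizes, so $\Pi_j\le8^{2^n}\Pi_1$. Therefore $u-v\le3\cdot2^n$, and
\[ j=u+v+1\le3\cdot2^n+2v+1<2^{n+2}. \qedhere \]
\end{proof}

\subsection{Proof of the Main Theorem}

By~\eqref{eq:bounds} and Lemma~\ref{lem:machine}, there is a universal $U$ with $F_{\KC_U}=F(E)$, where $E$ now denotes the final set $S\cup G$. Fix $c$ such that $\KC_U(x)\le|x|+c$ for all $x$.

Let $M$ be a machine that runs in polynomial time with oracle $F_{\KC_U}$. Choose $l$ with $M_l=M$ so large that, for $n=n_l$, we have $c\le2^{n-1}$ and $M^{F_{\KC_U}}$ halts within $2^{n-1}$ steps on all inputs of length at most $n+l+3$. This is possible because $l\le n_l$.

By Lemma~\ref{lem:count}, zone $l$ has a last game, and the input $y$ of this game has length at most $n+l+3$. The window is finite, so by Lemma~\ref{lem:invariant} the game eventually rests in the position $P=E\cap W_l$, with Bob having the turn. The verdict of $P$ is therefore Alice's number, which means that
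\begin{equation}
\label{eq:wrong}
M^{F(P)}\text{ accepts $y$ within $2^{n-1}$ steps}\iff y\notin D.
\end{equation}

In $2^{n-1}$ steps the machine can only ask queries $\langle x,k\rangle$ with $|x|\le2^{n-1}$. For such an $x$, the request of least size for $x$ in $E$ is $(x,\KC_U(x))$. It lies in $W_l$, because $\KC_U(x)\le2^{n-1}+c\le2^n$. So $F(P)$ and $F(E)=F_{\KC_U}$ give the same answers to all these queries, whatever $k$ is. By~\eqref{eq:wrong} and the choice of $l$, the machine $M^{F_{\KC_U}}$ accepts $y$ if and only if $y\notin D$.

Thus $D\notin\PP^{F_{\KC_U}}$, and by Section~\ref{subsec:reduction} also $H\notin\PP^{F_{\KC_U}}$. \qed

\medskip
\noindent\textit{Remark.} The running time of $M$ mattered only in the choice of $l$. Since $l=o(n_l)$, the same proof shows that, for every $\varepsilon<1$, the set $D$ cannot be decided with oracle $F_{\KC_U}$ in time $O(2^{\varepsilon|y|})$.

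\section{Proof of the Key Lemma}
\label{sec:key}

Put $\alpha_k=a_k/r_k\in[0,1/2]$ and $\beta_k=b_k/r_k\ge0$. Then
\[ \frac{r'_k}{r_k}=1-\alpha_k+6\beta_k\ge(1-\alpha_k)(1+6\beta_k)>0. \]
We have $\prod_k(1-\alpha_k)\ge1-\sum_k\alpha_k\ge1/2$ and $\prod_k(1+6\beta_k)\ge1+6\sum_k\beta_k$, so
\[ \prod_k\frac{r'_k}{r_k}\ge\frac12\Bigl(1+6\sum_k\beta_k\Bigr). \]
The right-hand side is always at least $1/2$, and it is at least $2$ when $\sum_k\beta_k\ge1/2$. \qed

\end{document}
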